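# First-time negativity in the thermodynamic limit: two-sided speed limits and exact results for Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-time negativity (FTN) is the earliest time at which the Margenau-Hill quasiprobability of two sequential measurements acquires a negative entry. In the Ising chain it has been studied numerically and through a two-qubit model, and its thermodynamic limit was left open. We derive upper and lower bounds on the FTN that involve only three static expectation values and can certify that negativity occurs. For the end spin of the transverse-field chain, we prove that the ground state develops negativity at every nonzero field and every length. We obtain the infinite-chain FTN as the unique root of an explicit function in an explicit interval. It is analytic in the field except at the critical point, where its second derivative diverges logarithmically. We determine the threshold temperature for negativity, with exact constants, at weak and strong field. Finally, we derive weak- and strong-field laws on any lattice of bounded degree, with a longitudinal field and with errors independent of system size. The two-qubit square-root coefficient fails for every longer chain, and a longitudinal field changes the strong-field prefactor by up to a factor of two.

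## I. Introduction

The Kirkwood-Dirac quasiprobability and its real part, the Margenau-Hill (MH) quasiprobability, assign joint statistics to observables that do not commute [1,2]. In weak-measurement protocols, negative entries witness contextuality under standard assumptions [3]. For two-valued observables they are also violations of two-time Leggett-Garg inequalities [4]. Recent work has quantified MH negativity through moments [5].

Shukla and Levy [6] asked how long a many-body system must evolve before such an entry appears, and called this time the first-time negativity. They computed it for finite Ising chains and explained its limiting behavior with a two-qubit model. They also observed that heating removes the negativity within their simulation window. They posed the exact determination of the FTN for $N\to\infty$ as an open problem.

The available general tools are quantum speed limits (QSLs). The QSL of Pratapsi, Deffner and Gherardini [7] bounds the onset from below, as do Mandelstam-Tamm bounds [8] applied to correlation functions [9]. A lower bound cannot establish that negativity ever appears. Moreover, the form of the QSL used in Ref. [6] decays as $2^{-N}$ (App. A).

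Here we complement the lower bound with an upper bound that uses only static data. This solves the open problem of Ref. [6] in its principal setting, repeated $\sigma^z$ measurements on the end spin, for all fields. We then treat thermal states for all times, and extend the asymptotic laws to nonintegrable models in any dimension. All results are analytical.

Section II fixes the notation and states the two-sided bound. Section III presents the results for Ising models, and Sec. IV concludes. The proofs are in the appendices.

## II. Theoretical framework

### Ising spin system

We consider

$$H=-J\sum_{\langle kl\rangle}\sigma_k^x\sigma_l^x-h\sum_k\sigma_k^z-h_x\sum_k\sigma_k^x ,\tag{1}$$

with $J,h>0$ and $\hbar=1$, on a connected graph of $N\ge2$ sites. The open chain with $h_x=0$ is the transverse-field Ising model (TFIM). We write $F_j=h_x+J\sum_{k\sim j}\sigma_k^x$ for the longitudinal field felt by spin $j$.

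### Quasiprobabilities in a stationary state

Let $H$ be any Hamiltonian, $\rho$ a state commuting with it, and $V$ an observable with $V^2=1$. With $\Pi_{0,1}=(1\pm V)/2$, the MH quasiprobability and the FTN are

$$q_{\gamma\delta}(t)=\mathrm{Re}\,\langle\Pi_\gamma(t)\Pi_\delta\rangle,\qquad t_{\rm FTN}=\inf\{t>0:\ \min_{\gamma,\delta}q_{\gamma\delta}(t)<0\}.\tag{2}$$

Choose the sign of $V$ so that $m=\langle V\rangle\ge0$, and set $C(t)=\langle V(t)V\rangle$. The entries $4q_{01}=4q_{10}=1-\mathrm{Re}\,C$ and $4q_{00}=1+2m+\mathrm{Re}\,C$ are nonnegative. Hence only

$$Q(t)\equiv4q_{11}(t)=1-2m+\mathrm{Re}\,C(t)\tag{3}$$

can change sign.

### A two-sided speed limit

Define the static quantities

$$\bar\omega=\frac{\langle V[H,V]\rangle}{1-m^2},\qquad\Omega^2=\frac{\langle[H,V]^\dagger[H,V]\rangle}{1-m^2}.\tag{4}$$

We assume $0<m<1$ and $\Omega>0$, since otherwise $Q\ge0$ at all times. Set

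$$a=\frac2\pi\arctan\sqrt m,\qquad c=\frac{\bar\omega}{\Omega},\qquad s=\sqrt{1-c^2}.\tag{5}$$

Here $a<1/2$ measures the polarization, and $s$ is the relative width of the spectrum excited by $V$. The two relevant times are

$$T_-=\frac{\pi}{\Omega}(1-a),\qquad T_+=\frac\pi\Omega\Big(c-\sqrt{a^2-s^2}\Big).\tag{6}$$

Appendix A proves the following.

**(i)** In every case, $t_{\rm FTN}\ge T_-$.

**(ii)** If $c>0$ and $s<a$, negativity occurs, and

$$t_{\rm FTN}\le T_+\le T_-+\frac{\pi s^2}{a\Omega},\qquad \inf_tQ(t)\le-(1-m^2)(\cos\pi s-\cos\pi a).\tag{7}$$

**(iii)** If $c>0$ and $s^2\le\frac34a^2$, then $t_{\rm FTN}$ is the only zero of $Q$ in $[0,T_+]$. Moreover, $Q'(t_{\rm FTN})<0$ and $T_+<\frac43T_-$.

Statement (i) is a Mandelstam-Tamm bound [8,9] for the connected correlator. Statements (ii) and (iii) are the additions needed here. They are related in spirit to moment bounds on survival probabilities [10].

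For $V=\sigma_j^z$ in the model (1), $[H,V]=2\sigma_j^zW$ with $W=\sigma_j^xF_j$. Therefore

$$\Omega=2\sqrt{\frac{\langle W^2\rangle}{1-m^2}},\qquad c=\frac{\langle W\rangle}{\sqrt{(1-m^2)\langle W^2\rangle}}.\tag{8}$$

Both bounds thus follow from equal-time measurements on one spin and its neighbors.

## III. Results

### Transverse-field Ising model

In this subsection $V=\sigma_1^z$ and $\chi=\langle\sigma_1^x\sigma_2^x\rangle$. Equation (8) gives $\Omega=2J/\sqrt{1-m^2}$ and $c=\chi/\sqrt{1-m^2}$.

#### Zero temperature

*Negativity at every field and length.* The ground state satisfies the hypothesis of (iii) for all $h>0$ and all $2\le N\le\infty$ (App. C). The FTN is therefore finite, and the polarization alone fixes it to within a factor of $4/3$:

$$1\le\frac{J\,t_{\rm FTN}}{\sqrt{1-m^2}\;\mathrm{arccot}\sqrt m}<\frac43 .\tag{9}$$

The lower bound is an equality for $N=2$.

*Thermodynamic limit.* Let $x_k=(h^2+J^2+2hJ\cos k)^{1/2}$ and

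$$G(t)=1+\frac{2h^2}{\pi}\int_0^\pi\frac{e^{-2ix_kt}-1}{x_k^2}\,\sin^2k\,dk .\tag{10}$$

For every $h>0$, the FTN converges as $N\to\infty$. Its limit $t_\infty(h)$ is the unique solution in $[T_-,T_+]$ of

$$\boxed{\ \mathrm{Re}\big[G(t)G''(t)-G'(t)^2\big]=4h^2(1-m)^2\ }\tag{11}$$

The static quantities are also explicit. With $M=\max(h,J)$ and $u=\min(h,J)^2/M^2$,

$$m=\frac hM A(u),\qquad hm+J\chi=M B(u),\tag{12}$$

where $A(u)={}_2F_1(\frac12,-\frac12;2;u)$ and $B(u)={}_2F_1(-\frac12,-\frac32;2;u)$.

*Critical point.* At $h=J$ one has $m=8/(3\pi)$ and $\chi=8/(5\pi)$. Equation (10) becomes $G(t)=[\mathcal J_1(4Jt)-i\mathbf H_1(4Jt)]/(2Jt)$, where $\mathcal J_n$ and $\mathbf H_n$ are Bessel and Struve functions. Equation (6) gives

$$0.436<J\,t_\infty(J)<0.476,\tag{13}$$

compared with $0.364$ for two qubits.

The function $t_\infty(h)$ is real analytic for $h\ne J$ and continuously differentiable at $h=J$. However,

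$$\frac{d^2t_\infty}{dh^2}\sim\frac{C_0}{J^3}\ln\frac{J}{|h-J|}\qquad(h\to J)\tag{14}$$

with $C_0>0$ (App. D). The crossover seen in Ref. [6] thus becomes a true singularity, located exactly at the phase transition. Local time correlations were proposed earlier as detectors of criticality in Ref. [11].

#### Finite temperature

We now take the Gibbs state of the semi-infinite chain. Define

$$\beta_-=\inf\{\beta\ge0:t_{\rm FTN}<\infty\},\qquad\beta_+=\sup\{\beta\ge0:t_{\rm FTN}=\infty\}.$$

For $\beta<\beta_-$ the quasiprobability is nonnegative at *all* times, while for $\beta>\beta_+$ negativity occurs. Appendix E shows that $0<\beta_-\le\beta_+<\infty$ for every $h>0$, and that

$$\beta_\pm\sim\Big(1+\frac{\pi^2}{16}\Big)\frac{h}{J^2}\qquad(h/J\to0),\tag{15}$$

$$e^{2\beta_\pm h}\sim\frac{j_1}{|\mathcal J_0(j_1)|}\,\frac hJ\approx9.51\,\frac hJ\qquad(h/J\to\infty).\tag{16}$$

Here $j_1\approx3.832$ is the first positive zero of $\mathcal J_1$.

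At weak field, negativity survives up to temperatures of order $J^2/h$, far above the single-particle energies. At strong field, the threshold temperature is asymptotically $2h/\ln(9.51h/J)$. This is logarithmically below the scale $h$ suggested in Ref. [6].

The onset mechanism also changes near the strong-field threshold. If $e^{2\beta h}$ exceeds the value (16) by a fixed factor, then $Jt_{\rm FTN}\to j_1/2$ as $h/J\to\infty$. Negativity must wait until the return amplitude of a thermally flipped end spin vanishes.

### Nonintegrable case and general lattices

Let $j$ be a site with $d$ neighbors on any finite connected graph, and take the ground state. The errors below depend only on $J$, $h_x$ and the maximal degree, and not on $N$ (App. F).

*Interaction-dominated regime.* Suppose that $h_x>0$, or that $h_x=0$ and $N\ge3$. With $b=dJ+h_x$, the probe $\sigma_j^z$ has

$$t_{\rm FTN}=\frac1b\Big(\frac\pi2-\sqrt{\frac hb}\Big)+O(h^{3/2})\qquad(h\to0).\tag{17}$$

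For the end spin of the TFIM, the correction to $Jt_{\rm FTN}$ is $\sqrt{h/J}$. The value $\sqrt{2h/J}$ found in Ref. [6] holds only for $N=2$. In that case, flipping either spin of the symmetric ground state produces the same excited state, which doubles $m$.

*Field-dominated regime.* For any real $h_x$, let $\zeta=h_x^2/(dJ^2)$. The probe $\sigma_j^z$ has

$$t_{\rm FTN}=\frac1{2h}\arccos\Big(\sqrt{\zeta^2+\tfrac12}-\zeta\Big)+O(h^{-2})\qquad(h\to\infty).\tag{18}$$

For $h_x=0$, this proves the law $\pi/(8h)$ at every site of every such lattice. A longitudinal field delays the onset, raising the prefactor continuously from $\pi/8$ toward $\pi/4$.

For $h_x\neq0$, the probe $\sigma_j^x$ also becomes negative, at

$$t_{\rm FTN}=\frac1h\Big(\frac\pi2-\sqrt{\frac{|h_x|}{h}}\Big)+O(h^{-5/2})\qquad(h\to\infty).\tag{19}$$

## IV. Conclusions

MH negativity is guaranteed when the spectral width $s$ of a probe is smaller than its polarization parameter $a$, provided $\bar\omega>0$. For the end spin of the Ising chain this condition holds throughout both phases. It leads to an exact equation for the FTN in the thermodynamic limit and to its critical singularity. The asymptotic laws (17)–(19) require neither integrability nor one dimension.

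Three questions remain. We have not shown that $\beta_-=\beta_+$ at each fixed field. For bulk sites and general lattices we have proved negativity only at weak and strong field. Spatially separated probes are not treated, because their spectral weights need not be positive.

## Appendix A: Proof of the two-sided speed limit

Since $[\rho,H]=0$, the map $[H,\cdot]$ is self-adjoint for the form $\langle O_1^\dagger O_2\rangle$. Its spectral decomposition gives $C(t)-m^2=(1-m^2)\,\mathbb E\,e^{-i\omega t}$. Here $\omega$ is a real random variable with $\mathbb E\,\omega=\bar\omega$ and $\mathbb E\,\omega^2=\Omega^2$. As $\cos\pi a=(1-m)/(1+m)$,

$$Q(t)=(1-m^2)\,[\,\mathbb E\cos\omega t+\cos\pi a\,].\tag{A1}$$

Only this representation is used below, so the proof also covers $N=\infty$.

The function $f(y)=\cos\min(\sqrt y,\pi)$ is convex, and $\cos Z\ge f(Z^2)$. Jensen's inequality gives

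$$\mathbb E\cos Z\ge\cos\sqrt{\mathbb EZ^2}\qquad\text{if }\ \mathbb EZ^2\le\pi^2.\tag{A2}$$

*Statement (i).* Taking $Z=\omega t$ gives $Q>0$ for $t<T_-$.

*Statement (ii).* Put $D=\pi-\omega t$, $\tau=\Omega t/\pi$ and $r=\sqrt{a^2-s^2}$. Then

$$\mathbb ED=\pi(1-c\tau),\qquad\mathbb ED^2=\pi^2[(\tau-c)^2+s^2].$$

For $|\tau-c|<r$, Eq. (A2) gives $\mathbb E\cos\omega t=-\mathbb E\cos D<-\cos\pi a$. These times are positive because $c>\sqrt3/2>r$, so $t_{\rm FTN}\le T_+$. The choice $\tau=c$ gives the depth in Eq. (7). The bound on $T_+-T_-$ follows from $c\le1$ and $a-r\le s^2/a$.

*Statement (iii).* Let $X=\omega t$. For $X\notin[0,\pi]$ one has $X\sin X=X\sin D\ge XD$. For $X\in[0,\pi]$, use $\sin D\ge D-D^3/6$ and $XD\le\pi^2/4$. In both cases,

$$X\sin X\ge XD-\frac{\pi^2}{24}D^2\ge\pi D-1.42D^2 .$$

Hence $-tQ'(t)\ge\pi^2(1-m^2)\phi(\tau)$, with the concave function

$$\phi(\tau)=1-c\tau-1.42\,(1-2c\tau+\tau^2).$$

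The hypothesis gives $c>0.9$ and $r\ge a/2$. Statements (i) and (ii) give $c-r\ge1-a\ge1/2$. Thus

$$\phi(\tfrac12)=0.92c-0.775>0,\qquad\phi(c-r)=r(c-r)-0.42a^2\ge\tfrac a4-0.42a^2>0 .$$

By concavity, $Q'<0$ throughout $[T_-,T_+]$. Together with $Q(T_-)\ge0\ge Q(T_+)$, this gives a unique, simple zero.

Finally, $c-r$ increases with $s$, so $c-r\le1-\frac38a^2-\frac a2$. For $a\le\frac12$ this is less than $\frac43(1-a)$.

*Comparison with the earlier QSL.* Take the end spin of the TFIM ground state and let $p=(1-m)/2$. The extreme eigenvalues of $\{\rho,\Pi_1\}/2$ are $(p\pm\sqrt p)/2$. In the notation of Ref. [6], $\tilde q_{11}(0)=2^{1-N}p$ and $\Delta L=2J$. The bound used there is therefore

$$T_{\rm QSL}=\frac{\arcsin\sqrt p-\arcsin[(1-2^{2-N})\sqrt p\,]}{2J}=O(2^{-N}).$$

## Appendix B: Quasiprobability of the end spin

We use the standard free-fermion solution [12]. Let $\gamma_{2n-1}$ and $\gamma_{2n}$ be $\sigma_n^x$ and $\sigma_n^y$ multiplied by $\prod_{l<n}\sigma_l^z$. Then

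$$H=i\sum_l t_l\gamma_l\gamma_{l+1},\qquad (t_l)=(h,J,h,\dots,h).$$

In particular, $\sigma_1^z=-i\gamma_1\gamma_2$ and $\dot\gamma_1=2h\gamma_2$.

Let $\mathsf X$ be the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $t_l$. The quasiparticle energies are $2x$, with $x$ in the spectrum of $|\mathsf X|$. Let $\mu$ be the spectral measure of $|\mathsf X|$ in the first basis vector, and let $n_x=1/(e^{2\beta x}+1)$. Then

$$G(t)\equiv\langle\gamma_1(t)\gamma_1\rangle=\int[(1-n_x)e^{-2ixt}+n_xe^{2ixt}]\,d\mu,\qquad m=\frac1h\int x\tanh(\beta x)\,d\mu .\tag{B1}$$

Wick's theorem gives $C-m^2=(G'^2-GG'')/(4h^2)$, so Eq. (11) is the condition $Q=0$. Expanding the products,

$$Q=(1-m)^2+\mathcal P+\mathcal S,\tag{B2}$$

$$\mathcal P=\frac1{2h^2}\iint(x-y)^2\,[(1-n_x)(1-n_y)+n_xn_y]\cos[2(x+y)t]\,d\mu\,d\mu,$$

$$\mathcal S=\frac1{h^2}\iint(x+y)^2(1-n_x)\,n_y\cos[2(x-y)t]\,d\mu\,d\mu .$$

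The ground state corresponds to $n_x=0$.

The measure $\mu$ is supported in $[0,h+J]$, and each of its even moments is independent of $N$ once $N$ is large. Hence $\mu$ converges weakly as $N\to\infty$, and $Q$ converges uniformly on bounded time intervals.

The spectral measure in the second basis vector is $d\nu=x^2d\mu/h^2$. For $N=\infty$, the restriction of $\mathsf X^2$ to even sites has constant diagonal $h^2+J^2$ and off-diagonal $hJ$. Thus $\nu$ is the law of $x_k$ under $\frac2\pi\sin^2k\,dk$, which gives Eq. (10). Formula 3.665(2) of Ref. [13] reads

$$\int x^{-2\alpha}d\nu=M^{-2\alpha}\,{}_2F_1(\alpha,\alpha-1;2;u).\tag{B3}$$

In the ground state, the frequency $\omega=2(x+y)$ carries weight $(x-y)^2d\mu\,d\mu/(2h^2)$ in $C-m^2$. Comparing its first moment with Eq. (8) gives

$$hm+J\chi=h^{-2}\!\int x^3d\mu=\int x\,d\nu .\tag{B4}$$

Equations (B1), (B3) and (B4) yield Eq. (12).

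## Appendix C: Negativity for all fields and chain lengths

Let $\tilde h=\min(1,h/J)$. We show that, for every $N$,

$$c>0,\qquad m\ge\frac{8}{3\pi}\tilde h,\qquad s^2\le\frac{\tilde h}6.\tag{C1}$$

Concavity of the arctangent then gives $a^2\ge\tilde h\,[\frac2\pi\arctan\sqrt{8/(3\pi)}\,]^2>0.224\,\tilde h$. Hence $s^2\le\frac34a^2$, and (iii) applies.

### Reduction to the infinite chain

Let $Y$ be the restriction of $\mathsf X^2$ to odd sites. It is $N\times N$ and tridiagonal, with diagonal $(h^2,h^2+J^2,\dots,h^2+J^2)$ and off-diagonal $hJ$. Write $(Y+\lambda^2)^{-1}_{k1}=(-1)^{k-1}g_k$. Substitution into the three-term recursion verifies that

$$g_k=\frac{z^k-z^{2N+2-k}}{J\,[\,h-Jz+z^{2N+1}(J-hz)\,]}>0,\qquad z+\frac1z=\frac{h^2+J^2+\lambda^2}{hJ},\tag{C2}$$

where $0<z<\sqrt u$ for $\lambda>0$.

Put $v_k=|(\sqrt Y)_{k1}|/h$. The identity $\sqrt Y=\frac2\pi\int_0^\infty Y(Y+\lambda^2)^{-1}d\lambda$ gives

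$$v_1=\frac2{\pi h}\int_0^\infty(1-\lambda^2g_1)\,d\lambda,\qquad v_k=\frac2{\pi h}\int_0^\infty\lambda^2g_k\,d\lambda\quad(k\ge2),$$

and shows that $(\sqrt Y)_{21}>0$. We have $m=v_1$ and $\sum_kv_k^2=Y_{11}/h^2=1$. Since $\int x^3d\mu=(Y\sqrt Y)_{11}$, Eq. (B4) gives $\chi=v_2$. Hence $c>0$ and

$$c^{-2}=\sum_{k\ge2}(v_k/v_2)^2.$$

For $N=2$ this gives $s=0$, so $t_{\rm FTN}=T_-$.

By Eq. (C2), $g_1\le g_1^\infty$. Therefore $m\ge m_\infty$.

Equation (C2) also gives $g_k\le z^{k-2}g_2$ for $k\ge2$, with equality at $N=\infty$. Consider

$$w(z)=\frac{g_2}{g_2^\infty}=\frac{1-z^{2N-2}}{1+z^{2N+1}f(z)},\qquad f(z)=\frac{J-hz}{h-Jz}>0 .$$

For $h\le J$, $f'\ge0$. For $h>J$, $f'=-(1-u)/(1-\sqrt u\,z)^2\ge-1/(1-z)$. Using $1-z^{2N-2}\le(2N-2)(1-z)$, we find

$$\frac{d\ln w}{dz}\le\frac{-z^{2N-3}+z^{2N+1}}{1-z}<0 .$$

Thus $w$ and $z^{k-2}$ are oppositely monotone. Chebyshev's integral inequality gives

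$$\frac{v_k}{v_2}\le\frac{\int\lambda^2g_2^\infty\,w\,z^{k-2}d\lambda}{\int\lambda^2g_2^\infty\,w\,d\lambda}\le\frac{\int\lambda^2g_2^\infty z^{k-2}d\lambda}{\int\lambda^2g_2^\infty\,d\lambda}=\frac{v_k^\infty}{v_2^\infty}.$$

Hence $s\le s_\infty$, and it suffices to prove Eq. (C1) for $N=\infty$.

### The infinite chain

The hypergeometric series are

$$A=1-\sum_{n\ge1}A_nu^n,\qquad B=1+\tfrac38u-\sum_{n\ge2}\frac{3A_n}{(2n-1)(2n-3)}u^n .$$

The coefficients $A_n=\frac18,\frac1{64},\frac5{1024},\dots$ are positive and decreasing. So $A\ge A(1)=8/(3\pi)$, which is the bound on $m$.

Since $\sum_{n\ge2}A_n=\frac78-\frac8{3\pi}<0.027$, we also have $A\ge1-u/8-0.027u^2$. Squaring gives

$$A^2\ge1-u/4-u^2/25 .$$

*Case $h\ge J$.* Here $m=A$ and $\chi=(B-A)/\sqrt u\ge\sqrt u/2$. Thus

$$s^2=1-\frac{\chi^2}{1-m^2}\le\frac{4u}{25+4u}<\frac16 .$$

*Case $h\le J$.* Here $m=\sqrt u\,A$ and $\chi=B-uA$. The coefficients of $\chi$ beyond first order are positive, so $\chi\ge1-\frac58u+\frac7{64}u^2+\frac{15}{1024}u^3$. It follows that

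$$\chi^2\ge p_1\equiv1-1.25u+0.609u^2-0.115u^3,$$

$$1-m^2\le p_2\equiv1-u+0.25u^2+0.04u^3 .$$

Using $2\sqrt u\le1+u$,

$$p_2-\frac{6(p_2-p_1)}{\sqrt u}\ge p_2-3(1+u)(0.25-0.359u+0.155u^2)=0.25-0.673u+0.862u^2-0.425u^3 .$$

The derivative of this cubic has negative discriminant, so the cubic is decreasing. Its value at $u=1$ is $0.014>0$. Therefore $s^2\le1-p_1/p_2\le\sqrt u/6$, which completes Eq. (C1).

By (iii), the limiting function $Q$ is positive on $[0,t_\infty)$ and negative just after $t_\infty$. The uniform convergence in App. B then implies $t_{\rm FTN}\to t_\infty$.

## Appendix D: Singularity at the critical point

Set $J=1$. For $h\ne1$, $x_k$ is bounded away from zero, so $Q$ is analytic in $(t,h)$. Its first zero is simple, and hence $t_\infty$ is analytic.

Near $h=1$, write $G=G_c-iG_s$. By Eq. (10), $G_c$ is entire in $(t,h)$, and

$$G_s=2ht\,m+h^2\int\frac{\sin2xt-2xt}{x^2}\,d\nu .$$

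The integrand is $x$ times an entire function of $(x^2,t)$. We have $|\partial_hx_k|\le1$ and $\sin^2k\,\partial_h^2x_k=\sin^4k/x_k^3\le1$. By dominated convergence, the integral and its time derivatives are $C^2$ in $h$.

Thus $Q=\Phi(t,h,m(h))$ with $\Phi\in C^2$, and

$$\partial_m\Phi=-2(1-m)-\frac2h\int x\cos2xt\,d\mu-\frac{2t}h\int x^2\sin2xt\,d\mu .$$

At $h=1$ we have $x\le2$ and $t_\infty<0.476$, so $\sin2xt_\infty\ge0$. Moreover,

$$\int x\cos2xt_\infty\,d\mu\ge\int(x-2t_\infty^2x^3)\,d\mu=\frac8{3\pi}\Big(1-\frac{16}5t_\infty^2\Big)>0 .$$

Hence $\partial_m\Phi<0$, while $\partial_t\Phi<0$ by (iii). The implicit function theorem gives $t_\infty=\Theta(h,m(h))$, with $\Theta\in C^2$ and $\partial_m\Theta<0$.

It remains to differentiate $m$. We have $A'(1)=-2/(3\pi)$ and

$$A''(u)=-\tfrac1{32}\,{}_2F_1(\tfrac52,\tfrac32;4;u)=\frac{\ln(1-u)}{2\pi}+O(1).$$

By Eq. (12), $m'\to4/(3\pi)$ from both sides, and $m''=\frac2\pi\ln|h-1|+O(1)$. This proves Eq. (14) with $C_0=\frac2\pi|\partial_m\Theta|$.

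## Appendix E: Threshold temperature

At $\beta=0$, Eq. (B2) reads $Q=1+\mathbb E\cos\omega t$. The law of $\omega$ is absolutely continuous, because the only possible atom of $\mu$ is at $0$ and the pair $x=y=0$ has zero weight. Thus $Q>0$ at every time and $Q\to1$, so $\inf_tQ>0$.

Equation (B2) changes by $O(\beta)$ uniformly in $t$, which gives $\beta_->0$. Convergence to the ground state as $\beta\to\infty$ gives $\beta_+<\infty$.

### Weak field

Let $\kappa=h/J\to0$. By Eq. (B3) with $\alpha=1$, $\mu=(1-\kappa^2)\delta_0+h^2x^{-2}\nu$. Under $\nu$, the variable $\xi=(x-J)/h$ has density $\frac2\pi\sqrt{1-\xi^2}\,[1+O(\kappa)]$ on $[-1,1]$. In particular, $\mathrm{Var}_\nu\,x\sim h^2/4$.

Separating the atom in Eq. (B2) gives, uniformly in $t$ and $\beta$,

$$Q=(1-m)^2+(1-\kappa^2)\int\cos2xt\,d\nu+\kappa^2\iint(1-\tanh\beta x\tanh\beta y)\cos[2(x-y)t]\,d\nu\,d\nu+O(\kappa^3).\tag{E1}$$

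The polarization $m=h\int x^{-1}\tanh\beta x\,d\nu$ increases with $\beta$. It obeys $m\le\beta h$, and $m\sim\beta h$ when $\beta J\to0$. Let $\beta_*$ be the right side of Eq. (15), and fix $0<\epsilon<1$.

*Negativity for $\beta\ge(1+\epsilon)\beta_*$.* At $t=\pi/(2\int x\,d\nu)$, one has $\int\cos2xt\,d\nu\le-1+2t^2\,\mathrm{Var}_\nu\,x$. Hence

$$Q\le(1-m)^2-1+(2+\pi^2/8)\kappa^2+o(\kappa^2)<0 .$$

*Positivity for $\beta\le(1-\epsilon)\beta_*$.* Fix a small $\delta>0$. If $Jt\le(1-\delta)\pi/2$, then $\cos2xt$ stays away from $-1$. If $ht\ge\delta$, the density of $\xi$ keeps $|\int e^{-2ixt}d\nu|$ away from $1$. In both cases $Q>0$ for small $\kappa$.

At the remaining times,

$$\Big|\int e^{-2ixt}d\nu\Big|^2=\iint\cos[2(x-y)t]\,d\nu\,d\nu=1-4t^2\,\mathrm{Var}_\nu\,x\,[1+O(\delta^2)],$$

and $Jt\ge(1-\delta)\pi/2$. Equation (E1) then gives

$$Q\ge\kappa^2\,[\,\epsilon(2+\pi^2/8)-O(\delta)-o(1)\,].$$

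This is positive once $\delta$ is small compared with $\epsilon$, which proves Eq. (15).

### Strong field

Let $\kappa=J/h\to0$ and $\ell=\ln(1/\kappa)$. Now $\mu$ has no atom, and $\xi=(x-h)/J$ has density $\frac2\pi\sqrt{1-\xi^2}\,[1+O(\kappa)]$ under $\mu$. Put $\theta=2Jt$ and $f_l=\int\xi^le^{-i\xi\theta}d\mu$. Uniformly in time,

$$f_0=\frac{2\mathcal J_1(\theta)}\theta+O(\kappa),\qquad f_1=-\frac{2i\mathcal J_2(\theta)}\theta+O(\kappa).$$

Let $n=n_h$ and $\eta=(n+\kappa)\kappa\ell$. Then $n_x=n+O(\eta)$ on the support of $\mu$. Indeed, if $n\ge\kappa^2$, then $\beta J\le\kappa\ell$ and $|\partial_x\ln n_x|\le2\beta$. If $n<\kappa^2$, then $n_x\le(2\kappa^2)^{1-\kappa}=O(\kappa^2)$.

It follows that $1-m=2n+O(\eta)$. Expanding $(x+y)^2$ writes $\mathcal S$ as the real part of a sum of four products of the form $[(1-n)f_0+O(\kappa\ell)]\,[nf_0^*+O(\eta)]$. Treating $\mathcal P$ in the same way gives

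$$Q=[2n+O(\eta)]^2+4n(1-n)|f_0|^2+\kappa^2[1-2n(1-n)]\,\mathrm{Re}\big[e^{-4iht}(f_0f_2-f_1^2)\big]+O(\eta|f_0|+\eta\kappa\ell).\tag{E2}$$

Let $n_*=\kappa|\mathcal J_0(j_1)|/j_1$. Recall that $\mathcal J_2=-\mathcal J_0$ at the positive zeros of $\mathcal J_1$.

*Negativity for $n\le(1-\epsilon)n_*$.* Choose $t=j_1/(2J)+O(1/h)$ with $e^{-4iht}=-1$. Then $f_0=O(\kappa)$, and

$$Q=4n^2-4n_*^2+o(\kappa^2)<0 .$$

*Positivity for $n\ge(1+\epsilon)n_*$.* Whenever $n/\kappa$ is bounded below, $\eta=O(n\kappa\ell)$. The last error in Eq. (E2) is then at most $n|f_0|^2+o(n^2)$. Since $n\le\frac12$,

$$Q\ge4n^2[1-o(1)]+n|f_0|^2-\kappa^2(|f_0|+|f_1|^2).\tag{E3}$$

If $|f_0|\ge\kappa^{1/4}$, the second term dominates the third and $Q>0$.

Otherwise $\theta$ is either large or close to a positive zero of $\mathcal J_1$. The values of $|\mathcal J_0|$ at these zeros decrease, because $(\mathcal J_0^2+\mathcal J_1^2)'=-2\mathcal J_1^2/\theta$. Hence $\kappa|f_1|\le2n_*+o(\kappa)$, and again $Q>0$. This proves Eq. (16).

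Finally, suppose $n/n_*$ tends to a constant in $(0,1)$. Equation (E3) excludes negativity before $\theta=j_1-o(1)$, and we found it above at $\theta=j_1+O(\kappa)$. Thus $Jt_{\rm FTN}\to j_1/2$.

## Appendix F: Asymptotic laws on general lattices

Let $\psi$ be the ground state, which is unique by the Perron-Frobenius theorem. Error terms for vectors and operators are meant in norm.

### Weak field

For nonnegative couplings and fields, $\langle\sigma_k^x\sigma_l^x\rangle$ and $\langle\sigma_k^x\rangle$ are nondecreasing in each exchange coupling and each longitudinal field. This is the Griffiths inequality [14] applied to the Suzuki-Trotter representation [15]. Comparison with an isolated bond and an isolated site gives

$$\langle\sigma_k^x\sigma_l^x\rangle\ge\frac J{\sqrt{J^2+4h^2}}\quad(k\sim l),\qquad\langle\sigma_k^x\rangle\ge\frac{h_x}{\sqrt{h_x^2+h^2}} .$$

For $R=1,2$, let $P_R$ project onto configurations in which all $\sigma^x$ within distance $R$ of $j$ are equal, and equal to $+1$ if $h_x>0$. A union bound gives $(1-P_R)\psi=O(h)$. Since $P_1W=WP_1=bP_1$,

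$$\langle W\rangle=b+O(h^2),\qquad\langle W^2\rangle=b^2+O(h^2).$$

To find $m$, put $L=P_1\sigma_j^z$. The $h$-independent part of $H$ has commutator $-2bL$ with $L$. Thus $\langle[H,L]\rangle=0$ becomes

$$2b\langle L\rangle=h\sum_{k=j\ \text{or}\ k\sim j}\langle L\sigma_k^z-\sigma_k^zL\rangle .$$

The terms on the right are of three kinds.

- Because $P_1\sigma_j^zP_1=0$, we have $L\psi=O(h)$. So $\langle\sigma_k^zL\rangle=O(h)$.
- For $k=j$, $\langle L\sigma_j^z\rangle=\langle P_1\rangle=1+O(h^2)$.
- For $k\sim j$, $\langle L\sigma_k^z\rangle=\langle P_2\sigma_j^z\sigma_k^zP_2\rangle+O(h)=O(h)$. The projected operator vanishes when $h_x>0$ or $N\ge3$.

Therefore $m=2\,\mathrm{Re}\langle L\rangle+O(h^2)=h/b+O(h^2)$. Equations (5) and (8) give $\Omega=2b+O(h^2)$, $s^2=O(h^2)$ and $a=\frac2\pi\sqrt{h/b}+O(h^{3/2})$. Statements (i) and (ii) yield Eq. (17).

### Strong field

Let $\sigma^+=|0\rangle\langle1|$, so that $\Pi_1=\sigma_j^-\sigma_j^+$. Let $K=H-E_0\ge0$, with $E_0$ the ground-state energy. The commutator $[H,\sigma_k^+]=-2h\sigma_k^++F_k\sigma_k^z$ gives

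$$\sigma_k^+\psi=(K+2h)^{-1}F_k\sigma_k^z\psi=O(h^{-1}).\tag{F1}$$

This is a spin version of the pull-through formula of field theory [16].

Set $\varphi=\sum_{k\sim j}\sigma_k^-\psi$. Equation (F1) implies

$$F_j\sigma_j^z\psi=h_x\psi+J\varphi+O(h^{-1}),\qquad\langle\psi|\varphi\rangle=O(h^{-1}),\qquad\|\varphi\|^2=d+O(h^{-2}).$$

The adjoint commutator gives $(K-2h)\varphi=O(1)$. Hence $(K+2h)^{-1}\varphi=\varphi/(4h)+O(h^{-2})$ and $e^{-iKt}\varphi=e^{-2iht}\varphi+O(t)$. Substituting into Eq. (F1),

$$\sigma_j^+\psi=\frac{h_x}{2h}\psi+\frac J{4h}\varphi+O(h^{-2}).\tag{F2}$$

The same commutator gives $\sigma_j^+(t)=e^{-2iht}\sigma_j^++O(t)$. Using $\sigma^+\sigma^-\sigma^+=\sigma^+$, we obtain for $0\le2ht\le\pi$

$$\langle\Pi_1(t)\Pi_1\rangle=e^{-2iht}\langle\sigma_j^+\psi|e^{-iKt}|\sigma_j^+\psi\rangle+O(h^{-3}).$$

With Eq. (F2), this becomes

$$q_{11}(t)=\frac{4h_x^2\cos2ht+dJ^2\cos4ht}{16h^2}+O(h^{-3}).$$

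As a function of $2ht$, the numerator is independent of $h$. Its first zero is simple and lies at $\cos2ht=\sqrt{\zeta^2+1/2}-\zeta$. The error shifts the first sign change by $O(h^{-1})$ in $2ht$, which proves Eq. (18).

For $V=\mathrm{sgn}(h_x)\,\sigma_j^x$, Eq. (F2) gives $m=|h_x|/h+O(h^{-2})$. From $[H,\sigma_j^x]=-2ih\sigma_j^y$ we find $\Omega=2h/\sqrt{1-m^2}$ and $c=\langle\sigma_j^z\rangle/\sqrt{1-m^2}$. Equation (F1) then gives $s^2=O(h^{-2})$, and statements (i) and (ii) yield Eq. (19).
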